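# Optimal gradient regularity for nonlocal equations that degenerate with the gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s\in(1/2,1)$ and $\gamma>0$. We prove that every viscosity solution of $|Du|^\gamma\Delta^su=f$, with $f$ bounded, is locally $C^{1,(2s-1)/(1+\gamma)}$, and that it is $C^{1,s}$ when $f=0$. Both exponents are optimal. This answers a question of Araújo, dos Prazeres and Topp. We also prove $C^{1,\alpha}$ estimates for Isaacs operators with rough kernels that depend on the direction of the gradient. The tools are the coupling of gradient-dependent jumps due to Chasseigne and Jakobsen, and a frequency formula for the gradient of the Caffarelli–Silvestre extension.

## 1. Introduction

Throughout, $n\ge1$, $s\in(1/2,1)$ and $\Delta^s=-(-\Delta)^s$. Chasseigne and Jakobsen [CJ] introduced nonlocal operators whose jumps $j(Du,z)$ depend on the gradient. They studied well-posedness and local limits, but not regularity. The basic degenerate equation for such operators is
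$$|Du|^\gamma\Delta^su=f\quad\text{in }B_1\subset\mathbb R^n.\tag{1.1}$$

For $s=1$, Imbert and Silvestre [IS] proved $C^{1,\alpha}$ estimates, and Araújo, Ricarte and Teixeira [ART] found the optimal exponent. That theory rests on the fact that $|Du|^\gamma\Delta u=0$ implies $\Delta u=0$. For $s<1$ this implication is false [PT].

### Previous results

* Dos Prazeres and Topp [PT] proved that solutions of (1.1) are Lipschitz, and that they are $C^{1,\alpha}$ **if $s$ is close enough to $1$**. They also treat Isaacs operators, with a continuity condition on the kernels for the $C^{1,\alpha}$ result. For the nonlocal $p$-Laplacian of [CJ] they obtain Hölder continuity, and remark that their Lipschitz estimate does not adapt directly.
* Andrade, dos Prazeres and Santos [APS] and Fang, Rădulescu and Zhang [FRZ] allow more general degeneracies. For arbitrary $s>1/2$ they show that **at least one** solution is $C^{1,\alpha}$. Solutions are not unique in general.
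* Araújo, dos Prazeres and Topp [APT] obtain the exponent $(2s-1)/(1+\gamma)$ **for exterior data for which the homogeneous Dirichlet problem has a unique solution**.

The main open problem listed in [APT] is the interior $C^{1,\alpha}$ estimate for general exterior data: "Even for the homogeneous case, this seems to require new ideas."

### New results

Put
$$\|u\|_{L^1_{2s}}=\int_{\mathbb R^n}\frac{|u(x)|\,dx}{(1+|x|)^{n+2s}},\qquad \|u\|_*=\|u\|_{L^\infty(B_1)}+\|u\|_{L^1_{2s}}.$$
Solutions are viscosity solutions in $C(B_1)\cap L^1_{2s}$, and $f$ is bounded.

**Theorem 1.** *Let $\gamma>0$ and $\alpha=\frac{2s-1}{1+\gamma}$. There is $C=C(n,s,\gamma)$ such that every solution of (1.1) satisfies*
$$\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|u\|_*+\|f\|_\infty^{1/(1+\gamma)}\big).\tag{1.2}$$

**Theorem 2.** *Every solution of (1.1) with $f=0$ satisfies $\|u\|_{C^{1,s}(B_{1/2})}\le C(n,s)\|u\|_*$.*

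Both exponents are optimal (Section 7).

To state the general result, write $\hat p=p/|p|$ and $\delta u(x,z)=u(x+z)+u(x-z)-2u(x)$. For $\xi\in S^{n-1}$, let
$$\mathcal C_\kappa(\xi)=\{z\ne0:\ |\hat z-\xi|<\kappa\ \text{ or }\ |\hat z+\xi|<\kappa\}.$$
Fix $0<\lambda\le1\le\Lambda$ and $\kappa\in(0,1)$. A family of even measurable kernels $K_{ij}(\xi,\cdot)$ is *admissible* if it satisfies the following two conditions.

**(K1)** $\lambda\mathbf 1_{\mathcal C_\kappa(\xi)}(z)\,|z|^{-n-2s}\le K_{ij}(\xi,z)\le\Lambda|z|^{-n-2s}$.

**(K2)** For all $i,j$ and $|\xi-\xi'|\le1$, some invertible matrix $T$ with $|T-\mathrm{Id}|\le\Lambda|\xi-\xi'|$ pushes $K_{ij}(\xi,z)\,dz$ forward to $K_{ij}(\xi',z)\,dz$.

Set
$$I_\xi u(x)=\inf_i\sup_j\int\delta u(x,z)K_{ij}(\xi,z)\,dz,\qquad Iu=I_{\widehat{Du}}\,u.$$
A constant is *universal* if it depends only on $n,s,\lambda,\Lambda,\kappa$.

**Theorem 3.** *There are universal $\alpha_0\in(0,2s-1)$ and $C$ such that the following hold for every admissible family.*

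1. *If $\gamma\ge0$, every solution of $|Du|^\gamma Iu=f$ in $B_1$ satisfies (1.2) with $\alpha=\min\{\alpha_0,\frac{2s-1}{1+\gamma}\}$.*
2. *If $\inf_{|p|\ge t}\Theta(p)>0$ for every $t>0$, every solution of $\Theta(Du)Iu=f$ in $B_1$ is in $C^1(B_1)$.*

Theorem 3 covers the following operators.

* All uniformly elliptic translation-invariant Isaacs operators with even measurable kernels. Here $T=\mathrm{Id}$.
* The nonlocal $p$-Laplacian of [CJ], $p\ge2$. Its jumps are $|Du|^{(p-2)/2}A(\widehat{Du})z$, where $A(\xi)=\mathrm{Id}+(\sqrt{p-1}-1)\xi\otimes\xi$. Here $\gamma=s(p-2)$ and $T=A(\xi')A(\xi)^{-1}$.
* The tug-of-war kernels $\mathbf 1_{\{|\hat z\cdot\xi|\ge c\}}|z|^{-n-2s}$, $c<1$, of Bjorland, Caffarelli and Figalli [BCF], who developed a regularity theory for gradient-dependent kernels under various assumptions. Here $T$ is a rotation.

We do not determine the best $\alpha_0$, and we do not claim that the constants are uniform as $s\to1$.

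### Method

The key idea of [CJ] is to put the gradient dependence in the jumps rather than in the measure. After doubling variables, both points jump with the same $z$. The mismatch between the two jumps then acts only on the test function, never on the solution. In [CJ] this gives comparison. Condition (K2) makes it available here, and we use it to prove a Lipschitz estimate and a rigidity lemma. Together these replace the false cancellation law and give Theorem 3. A frequency formula then gives Theorem 2, from which Theorem 1 follows.

Section 3 uses the Ishii–Lions method [IL] in the nonlocal form of [BCCI, PT], and the separation of large and small slopes from [IS]. The propagation of an almost maximal slope in Section 4 is modelled on the classical theory of the $p$-Laplacian; see [GJS] for the variational fractional case. Section 5 follows the blow-up strategy of [Se]. Section 6 is inspired by the use of Almgren's frequency in [CSS].

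## 2. The coupling lemma

Let $u\in C(\Omega)\cap L^1_{2s}$. A *test function from above* at $x$ is a function $\varphi$ that is smooth and at least $u$ on some $\overline B_r(x)\subset\Omega$, equals $u$ at $x$, and equals $u$ outside that ball. Test functions from below are defined symmetrically.

Given $m:(0,\infty)\to[0,\infty]$, we write
$$|Iu|\le m(|Du|)\quad\text{in }\Omega\tag{2.1}$$
if, whenever $p=D\varphi(x)\neq0$, tests from above satisfy $I_{\hat p}\varphi(x)\ge-m(|p|)$ and tests from below satisfy $I_{\hat p}\varphi(x)\le m(|p|)$. By monotonicity it suffices to consider small $r$.

A solution of $|Du|^\gamma Iu=f$ satisfies (2.1) with $m(t)=\|f\|_\infty t^{-\gamma}$. **All three theorems are proved assuming only the corresponding inequality (2.1).**

Two operations will be used repeatedly.

* **Scaling.** The function $w(x)=u(x_0+rx)/(Ar)$ satisfies (2.1) with $A^{-1}r^{2s-1}m(A\,\cdot)$ in place of $m$, for the admissible family $r^{n+2s}K_{ij}(\xi,rz)$.
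* **Changing tails.** Suppose $\tilde u=u$ on $B_R$ and $R'<R$. Then $\tilde u$ satisfies (2.1) in $\Omega\cap B_{R'}$ with $m$ increased by $C\int_{|y|\ge R}|u-\tilde u|\,|y|^{-n-2s}dy$. Here $C$ also depends on $R'/R$.

For $M>0$, let $\mathcal S(M,\Omega)$ be the class of functions that satisfy (2.1) for some admissible family, with $m(t)=M$ for $t>M$ and $m(t)=\infty$ otherwise. We often use the inequality $|\hat P-\hat Q|\le2|P-Q|/|Q|$.

**Lemma 2.1.** *Let $u\in\mathcal S(M,\Omega)$. Suppose $\Phi(x,y)=u(x)-u(y)-\Psi(x,y)$ has a global maximum at $\bar X=(\bar x,\bar y)\in\Omega^2$, with $\Psi$ smooth near $\bar X$. Put*
$$P=D_x\Psi(\bar X),\qquad Q=-D_y\Psi(\bar X),\qquad \tau=\Lambda|\hat P-\hat Q|,$$
*and assume $|P|,|Q|>M$ and $\tau\le1/2$. Then for every small $r>0$ there are a kernel $K=K_{ij}(\hat P,\cdot)$ and a matrix $T$ with $|T-\mathrm{Id}|\le\tau$ such that*
$$\int_{|z|>r}d(z)K(z)\,dz\ge-3M,\qquad d(z):=\delta u(\bar x,z)-\delta u(\bar y,Tz).\tag{2.2}$$
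*For either sign,*
$$d(z)=\delta\Psi\big(\bar X,(z,\pm Tz)\big)+\delta\Phi\big(\bar X,(z,\pm Tz)\big),\tag{2.3}$$
*and the last term is nonpositive.*

*Proof.* Up to constants, $\Psi(\cdot,\bar y)$ and $-\Psi(\bar x,\cdot)$ give test functions $\varphi_1$ from above at $\bar x$ and $\varphi_2$ from below at $\bar y$. We use them on balls of radius $r/2$. Choose first $i$ and then $j$ so that
$$\int\delta\varphi_2(\bar y,z)K_{ij}(\hat Q,z)\,dz\le\tfrac54M,\qquad\int\delta\varphi_1(\bar x,z)K_{ij}(\hat P,z)\,dz\ge-\tfrac54M.$$
By (K2),
$$\int\big[\delta\varphi_1(\bar x,z)-\delta\varphi_2(\bar y,Tz)\big]K(z)\,dz\ge-\tfrac52M.$$
For $|z|>r$ the bracket equals $d(z)$. For $|z|\le r$ it is at most $C_\Psi|z|^2$, by the maximum property, so this region contributes at most $M/2$ when $r$ is small. Identity (2.3) holds because $\delta u(\bar y,\cdot)$ is even. ∎

## 3. A Lipschitz estimate that is uniform in the slope

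**Lemma 3.1.** *Let $v+p\cdot x\in\mathcal S(M,B_4)$, and put $M_1=M+\|v\|_{L^\infty(B_4)}+\|v\|_{L^1_{2s}}$. There is a universal $C$ such that:*

*(a) if $p=0$, then $[v]_{C^{1/2}(B_1)}\le CM_1$;*

*(b) for every $p\in\mathbb R^n$, $\operatorname{Lip}(v;B_1)\le C\big(M_1+[v]_{C^{1/2}(B_4)}\big)$.*

*Proof.* Multiply $v$ by a cutoff in $C_c^\infty(B_4)$ that equals $1$ on $B_3$, and divide by a constant. We may then assume that $v\in C_c(\mathbb R^n)$, $|v|\le1$ and $v+p\cdot x\in\mathcal S(1,B_2)$. In (b) we may also assume $[v]_{C^{1/2}(\mathbb R^n)}\le1$.

Fix a smooth $\psi\ge0$ with $\psi=0$ on $B_1$, $\psi=2$ outside $B_{3/2}$, and $|D\psi|\le C\sqrt\psi$. Consider
$$\Phi(x,y)=v(x)-v(y)-L\phi(x-y)-\psi(x).$$
In (a), take $\phi(h)=|h|^{1/2}$, $\beta=1/2$ and $\theta=0$. In (b), take
$$\phi(h)=N(h)-\chi(h)|h|^{1+\theta},\qquad\beta=1,\qquad\theta=\frac{\min\{1/4,\,2s-1\}}{n+1}.$$
Here $\chi\in C_c^\infty(B_1;[0,1])$ equals $1$ on $B_{1/2}$. The function $N\ge2|h|$ is positively $1$-homogeneous and smooth off the origin. With a large universal $A$, we choose $N$ as follows.

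* **(b1)** If $|p|\le L/A$, let $N=2|h|$.
* **(b2)** If $|p|\ge AL$, let $N$ be a constant multiple of $|h-(h\cdot\hat p)\hat p|$ outside $\mathcal C_{\kappa/8}(\hat p)$. We obtain it by rotating a fixed function, so its bounds are universal.

We claim that, for a universal $L_0$ and all $L\ge L_0$, we have $\Phi\le0$ in each of the cases (a), (b1), (b2). This proves the lemma: in (b), use $L=L_0$ if $|p|\ge AL_0$, and $L=A^2L_0$ otherwise.

Suppose the claim fails. Then $\Phi$ has a positive global maximum at some $(\bar x,\bar y)$. With $h=\bar x-\bar y$, we have $\bar x\in B_{3/2}$ and $0<L|h|^\beta\le2$. So $|h|$ is small and $\bar y\in B_2$. In (b) we also have $\psi(\bar x)\le|h|^{1/2}$. Apply Lemma 2.1 with
$$\Psi=p\cdot(x-y)+L\phi(x-y)+\psi(x),\qquad Q=p+LD\phi(h),\qquad P=Q+D\psi(\bar x).$$

Put $\zeta=\hat h$, except in case (b2) with $h\notin\mathcal C_{\kappa/4}(\hat p)$, where we put $\zeta=\hat p$. In (a) and (b1), $D\phi(h)=t\hat h$ with $t\ge1/2$. In (b2), $|D\phi|\le C$. Hence, for large $A$ and $L_0$,
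$$|P|,|Q|\ge L/4,\qquad\zeta\in\mathcal C_{\kappa/2}(\hat P),\qquad\tau\le\frac{C|D\psi(\bar x)|}L\le\frac{C|h|^{(n+1)\theta}}L.\tag{3.1}$$

Let $\eta=c_1|h|^\theta$, with $c_1\le\kappa/2$ small and universal. Then
$$\delta\phi(h,w)\le-\eta|h|^{\beta-2}|w|^2\qquad\text{for }w\in\mathcal C_{2\eta}(\zeta),\ |w|\le3\eta|h|.\tag{3.2}$$
In (a) this follows from $\partial_{\zeta\zeta}\phi(h)=-\frac14|h|^{-3/2}$, by continuity and homogeneity. In (b), $\partial_{\zeta\zeta}N(h)=0$ by construction. So on the segment $[h-w,h+w]$ we have $\partial_{\hat w\hat w}N\le C\eta/|h|$, while $\partial_{\hat w\hat w}|\cdot|^{1+\theta}\ge\frac\theta2|h|^{\theta-1}$. This gives (3.2) for small $c_1$.

By (3.1), $\tau\le\eta$ for large $L_0$. Let
$$\mathcal G=\mathcal C_\eta(\zeta)\cap\{\eta|h|/2<|z|<\eta|h|\}\subset\mathcal C_\kappa(\hat P).$$
For $z\in\mathcal G$, the vector $w=z+Tz$ satisfies the conditions in (3.2), and $|w|\ge|z|$. By (K1),
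$$\int_{\mathcal G}\delta\phi(h,z+Tz)K\,dz\le-c\,\eta|h|^{\beta-2}\,\eta^{n-1}(\eta|h|)^{2-2s}\le-c\,\eta^{n+1}|h|^{\beta-2s}.$$
For all $w$ we have $|\delta\phi(h,w)|\le C\min\{|h|^{\beta-2}|w|^2,|w|^\beta\}$. Since $\beta<2s<2$, this gives
$$\int_{\mathbb R^n}|\delta\phi(h,z-Tz)|K\,dz\le C\tau^{2s}|h|^{\beta-2s}.$$

Now use (2.2) with $r<\eta|h|/2$. In (2.3), take the minus sign on $\mathcal G$ and the plus sign elsewhere. For large $L_0$, (3.1) yields
$$-3\le C+L|h|^{\beta-2s}\big(C\tau^{2s}-c\eta^{n+1}\big)\le C-c'L|h|^{\beta-2s+(n+1)\theta}\le C-c'L.$$
This is a contradiction if $L_0$ is large. ∎

## 4. Blow-downs are linear

**Lemma 4.1.** *Let $\varepsilon_k\to0$, $v_k\in C(\mathbb R^n)$ and $v_k+p_k\cdot x\in\mathcal S(\varepsilon_k,B_{1/\varepsilon_k})$. Assume that either $p_k=0$ for all $k$, or $|p_k|\to\infty$ and $\hat p_k\to\xi_*$. Suppose $v_k\to v$ uniformly on $\mathbb R^n$, with $v$ globally Lipschitz. Then there are $R_l\to\infty$ and $q\in\mathbb R^n$ such that $v(R_lx)/R_l\to q\cdot x$ locally uniformly.*

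*Proof.* After changing $\varepsilon_k$, the hypotheses are preserved by multiplication by positive constants and by $v\mapsto v(x_0+\rho\,\cdot)/\rho$. The case of constant $v$ is trivial, so assume $\operatorname{Lip}(v;\mathbb R^n)=1$. For a unit vector $e$, put $\mathcal C(e)=\mathcal C_{\kappa/2}(e)$ if $p_k=0$, and $\mathcal C(e)=\mathcal C_{\kappa/2}(\xi_*)$ if $|p_k|\to\infty$.

**Step 1.** *Let $\nu>0$ be smaller than a universal constant, and suppose $\operatorname{Lip}(v;B_\rho(x_0))>1-\nu$. Then there are distinct $\bar x,\bar y\in B_{2\rho}(x_0)$ such that, with $h=\bar x-\bar y$,*
$$\int_{\mathcal C(\hat h)\cap B_{R\rho}}\Big(1-\frac{v(\bar x+z)-v(\bar y+z)}{|h|}\Big)dz\le C_R\,\nu\rho^n\qquad\text{for all }R\ge1.\tag{4.1}$$

We may assume $x_0=0$ and $\rho=1$. Fix $b\in C_c^\infty(B_2\times B_2;[0,1])$ with $b=1$ on $B_1\times B_1$, and put
$$\Psi(x,y)=|x-y|\big(1-\nu b(x,y)\big).$$
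The function $v(x)-v(y)-\Psi$ is positive somewhere and is at most $\nu b|x-y|$ everywhere. Hence, for large $k$, $\Phi_k=v_k(x)-v_k(y)-\Psi$ has a positive global maximum at some $X_k=(x_k,y_k)$. Along a subsequence, $X_k\to(\bar x,\bar y)\in B_2\times B_2$ with $\bar x\ne\bar y$.

Put $h_k=x_k-y_k$, and apply Lemma 2.1 with the test function $\Psi+p_k\cdot(x-y)$. Both $P$ and $Q$ have the form
$$p_k+(1-\nu b(X_k))\hat h_k+O(\nu|h_k|).$$
For large $k$ we therefore have $|P|,|Q|\ge1/2$, $\mathcal C(\hat h)\subset\mathcal C_\kappa(\hat P)$ and $\tau\le C\nu|h_k|$.

Put $S=(\mathrm{Id}-T)/|h_k|$, so that $|S|\le C\nu$. The function
$$\Xi(z):=\Psi(x_k+z,y_k+Tz)=|h_k|\,|\hat h_k+Sz|\,\big(1-\nu b(x_k+z,y_k+Tz)\big)$$
satisfies $|D^2\Xi|\le C\nu|h_k|$ on $B_1$, and $\big|\Xi(z)-|h_k|\big|\le C\nu|h_k|(1+|z|)$ on $\mathbb R^n$. Since $2s>1$, it follows that $\int|\delta\Xi(0,z)|K\,dz\le C\nu|h_k|$. By (2.2) and (2.3),
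$$\int_{|z|>r}-\delta\Phi_k\big(X_k,(z,Tz)\big)K(z)\,dz\le3\varepsilon_k+C\nu|h_k|.$$

The integrand is nonnegative. We may therefore restrict the integral to $\mathcal C(\hat h)\cap B_R$ and replace $K$ by its lower bound $\lambda R^{-n-2s}$. Since $\Phi_k(X_k)$ is a positive maximum,
$$\begin{aligned}-\delta\Phi_k\big(X_k,(z,Tz)\big)&\ge-\Phi_k(x_k+z,y_k+Tz)\\&\ge|h_k|-v(x_k+z)+v(y_k+z)-C\nu|h_k|(1+|z|)-2\|v_k-v\|_\infty.\end{aligned}$$
Letting $r\to0$ and then $k\to\infty$ proves (4.1).

**Step 2.** Choose $R_l\to\infty$ such that $w_l=v(R_l\,\cdot)/R_l$ converges locally uniformly to some $w$. Then $w(0)=0$ and $|Dw|\le1$. We claim:

*If $\operatorname{Lip}(w_l;B_\rho(x_0))\to1$, there are a unit vector $e$ and a point $y\in\overline B_{2\rho}(x_0)$ such that $Dw=e$ in $y+\mathcal C(e)$.*

Apply Step 1 to $w_l$ with $\nu_l\to0$. This gives points $y_l+h_l$ and $y_l$. Along a subsequence, $y_l\to y$, $h_l\to h$ (possibly zero) and $\hat h_l\to e$. For any ball $B\Subset\mathcal C(e)$, (4.1) gives
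$$\int_0^1\int_{y_l+th_l+B}(1-\hat h_l\cdot Dw_l)\,dx\,dt\to0.$$
Since $Dw_l\to Dw$ weakly-$*$, we obtain $\int_0^1\int_{y+th+B}(1-e\cdot Dw)\,dx\,dt=0$. The inner integral is nonnegative and continuous in $t$, so it vanishes at $t=0$. The claim follows because $|Dw|\le1$.

**Step 3.** We have $\operatorname{Lip}(w_l;B_1)=\operatorname{Lip}(v;B_{R_l})\to1$. By Step 2, there is a unit vector $e$ for which the largest open set $O$ on which $Dw=e$ is nonempty.

Let $B_{3\rho}(x_0)\subset O$. By lower semicontinuity, $\operatorname{Lip}(w_l;B_\rho(x_0))\to1$. Step 2 gives a cone $y+\mathcal C(e')$ on which $Dw=e'$. This cone meets $B_{3\rho}(x_0)$, so $e'=e$.

Since $|y-x_0|\le2\rho$, $\rho$ is arbitrarily small and $\mathcal C(e)$ is open, we get $x_0+\mathcal C(e)\subset O$. Thus $O+\mathcal C(e)\subset O$. A nonempty open double cone satisfies $\mathcal C(e)+\mathcal C(e)=\mathbb R^n$. Hence $O=\mathbb R^n$ and $w=e\cdot x$. ∎

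## 5. Proof of Theorem 3, and reduction of Theorem 1 to Theorem 2

For locally Lipschitz $u$, let $\omega_u(R)=\operatorname{ess\,sup}_{x,y\in B_R}|Du(x)-Du(y)|$. Call $\alpha\in(0,2s-1)$ *good* if there is $\varepsilon\in(0,1)$ such that
$$u\in\mathcal S(\varepsilon,B_{1/\varepsilon})\ \text{ and }\ \omega_u(R)\le R^\alpha\text{ for all }R\ge1\quad\Longrightarrow\quad\omega_u(1)\le\tfrac12.$$
Every smaller exponent is then good, with the same $\varepsilon$. Call $\alpha$ *good for $\Delta^s$* if the implication holds when the operator is $\Delta^s$.

**Lemma 5.1.** *(a) Some universal $\alpha_0$ is good. (b) If Theorem 2 holds, every $\alpha\in(0,2s-1)$ is good for $\Delta^s$.*

*Proof.* Suppose not. There are counterexamples $u_k$ with $\varepsilon_k=1/k$ and exponents $\alpha_k$, where $\alpha_k=1/k$ in (a) and $\alpha_k=\alpha$ in (b). For large $k$, $\alpha_k\le\bar\alpha$ for some fixed $\bar\alpha<2s-1$.

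Let $p_k$ be the mean of $Du_k$ on $B_1$. After passing to a subsequence, either $|p_k|\to\infty$ and $\hat p_k$ converges, or $(p_k)$ is bounded. In the second case, redefine $p_k=0$. In both cases $v_k=u_k-u_k(0)-p_k\cdot x$ satisfies
$$|Dv_k(x)|\le C\max\{1,|x|\}^{\alpha_k},$$
with $C$ independent of $k$. Along a subsequence, $v_k\to v$ in $C^{1/2}_{\rm loc}$ and in $L^1_{2s}$.

We claim that $v$ is globally Lipschitz, and that $v(R_lx)/R_l\to q\cdot x$ locally uniformly for some $q$ and some $R_l\to\infty$.

*Case (a).* The limit $v$ is Lipschitz because $\alpha_k\to0$. Choose $\rho_k\to\infty$, $\rho_k\le k$, so slowly that $\|v_k-v\|_{L^\infty(B_{3\rho_k})}\to0$. Take $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put $\tilde v_k=v+\chi(\cdot/\rho_k)(v_k-v)$. Then $\tilde v_k\to v$ uniformly, and
$$\tilde v_k+p_k\cdot x\in\mathcal S\big(\varepsilon_k+C\rho_k^{1+\bar\alpha-2s},B_{\rho_k}\big).$$
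Lemma 4.1 gives the claim.

*Case (b).* Let a smooth $\varphi$ touch $v$ strictly at $x$, with $D\varphi(x)\ne0$. Vertical translates of $\varphi$ touch $v_k$ at points $x_k\to x$, and $|p_k+D\varphi(x_k)|>\varepsilon_k$ for large $k$. The operator $\Delta^s$ annihilates linear functions, and the tails converge. So $v$ satisfies (2.1) in $\mathbb R^n$ with $I=\Delta^s$ and $m=0$. Theorem 2, rescaled, gives
$$[Dv]_{C^s(B_{R/2})}\le CR^{\alpha-s}\qquad(R\ge1).$$
Since $\alpha<2s-1<s$, the function $v$ is linear. This proves the claim.

In either case, put $v_{k,l}(x)=v_k(R_lx)/R_l-q\cdot x$. For fixed $l$ and large $k$,
$$v_{k,l}+(p_k+q)\cdot x\in\mathcal S(\varepsilon_kR_l^{2s-1},B_4).$$
As $k\to\infty$ and then $l\to\infty$, we have $v_{k,l}\to0$ in $C^{1/2}(B_4)\cap L^1_{2s}$, by interpolation and dominated convergence. Lemma 3.1(b) gives
$$\limsup_k\operatorname{Lip}(v_k-q\cdot x;B_1)\le\limsup_l\,\limsup_k\operatorname{Lip}(v_{k,l};B_1)=0.$$
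This contradicts $\omega_{u_k}(1)>1/2$. ∎

**The iteration.** Let $\alpha$ be good, with constant $\varepsilon$. Let $u$ satisfy (2.1) in $B_1$, with $m$ finite and nonincreasing. Suppose that $\|u\|_*\le1$ and $m(1)\le1$.

Then $u\in\mathcal S(1,B_1)$. Parts (a) and (b) of Lemma 3.1, with scaling and covering, give $\operatorname{Lip}(u;B_{7/8})\le C$. Multiply $u$ by a cutoff in $C_c^\infty(B_{7/8})$ that equals $1$ on $B_{4/5}$. We may then assume, with $C_0$ universal, that
$$|Du|\le C_0\ \text{ in }\mathbb R^n,\qquad|Iu|\le C_0+m(|Du|)\ \text{ in }B_{3/4}.$$

Fix $x_0\in B_{1/2}$, and put $\omega=\omega_{u(x_0+\cdot)}$ and $r_0=\varepsilon/4$. Let $\sigma(r)=\max\{Ar^\alpha,\nu\}$, where $A>0$ and $\nu\ge0$ are such that
$$Ar_0^\alpha\ge2C_0,\qquad r^{2s-1}\big(C_0+m(\varepsilon\sigma(r))\big)\le\varepsilon\sigma(r)\quad\text{for }0<r\le r_0.\tag{5.1}$$

We claim that $\omega\le\sigma$ on $(0,\infty)$. This is clear on $[r_0,\infty)$. Suppose it holds on $[r,\infty)$ for some $r\le r_0$. By (5.1), the function $w(x)=u(x_0+rx)/(r\sigma(r))$ lies in $\mathcal S(\varepsilon,B_{1/\varepsilon})$. It also satisfies $\omega_w(R)\le\sigma(Rr)/\sigma(r)\le R^\alpha$ for $R\ge1$. Therefore $\omega(r)\le\sigma(r)/2\le\sigma(r/2)$, and so $\omega\le\sigma$ on $[r/2,\infty)$. The claim follows by induction.

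**Proof of Theorem 3.** For part 1, divide $u$ by $\|u\|_*+\|f\|_\infty^{1/(1+\gamma)}$, so that we may take $m(t)=t^{-\gamma}$. Let $\nu=0$. Since $\alpha(1+\gamma)\le2s-1$, (5.1) holds with
$$A=\max\{2C_0/r_0,\ (C_0+1)/\varepsilon\}.$$
Thus $\omega(r)\le Ar^\alpha$ at every $x_0\in B_{1/2}$, which proves (1.2).

For part 2, take $m(t)=\|f\|_\infty/\inf_{|p|\ge t}\Theta(p)$. We may localize, and then normalize by dividing $u$ by a large constant. For every $\nu>0$, (5.1) holds for some $A$, because $\alpha_0<2s-1$. Hence $\omega(r)\to0$ as $r\to0$, uniformly in $x_0$. So $Du$ is continuous. ∎

**Theorem 2 implies Theorem 1.** For $\gamma>0$, the exponent $(2s-1)/(1+\gamma)$ is less than $2s-1$. By Lemma 5.1(b) it is good for $\Delta^s$. Since $\Delta^s$ is scale invariant, the proof of part 1 applies unchanged. ∎

## 6. Proof of Theorem 2

By Theorem 3, scaling and covering, we may assume that the equation holds in $B_5$ and that
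$$\|u\|_{C^{1,\alpha_0}(B_5)}+\|u\|_{L^1_{2s}}\le1.$$
Let $\Omega=\{x\in B_5:Du(x)\ne0\}$. In this open set $u$ is a viscosity solution of $\Delta^su=0$, so it is smooth and $s$-harmonic there.

### 6.1. Complementarity

**Lemma 6.1.** *We have $u\in H^{1+s}_{\rm loc}(B_5)$, and hence $\Delta^su\in H^{1-s}_{\rm loc}(B_5)$. For all $\varphi\in C_c^\infty(B_5)$ and all $i,j$,*
$$\langle\partial_iu,\varphi\Delta^su\rangle=0,\qquad\langle\partial_{ij}u,\varphi\Delta^su\rangle=0,\tag{6.1}$$
*where the brackets denote the duality between $H^{s-1}$ and $H^{1-s}$.*

*Proof.* Take $\zeta,\chi\in C_c^\infty(B_5)$ with $\chi=1$ near $\operatorname{supp}\zeta$. Put $w=\partial_i(\chi u)$ and $w_t=\operatorname{sgn}(w)(|w|-t)_+$ for $t>0$. The functions $\zeta w_t$ and $\zeta^2w_t$ are Lipschitz and have compact support in $\Omega$. On $\Omega\cap\operatorname{supp}\zeta$, the function $(-\Delta)^sw=\partial_i\Delta^s((1-\chi)u)$ is bounded. Testing with $\zeta^2w_t$ gives
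$$\iint\frac{(w(x)-w(y))\big((\zeta^2w_t)(x)-(\zeta^2w_t)(y)\big)}{|x-y|^{n+2s}}\,dx\,dy\le C,$$
with $C$ independent of $t$.

The truncation $w-w_t$ attains its maximum wherever $w_t>0$ and its minimum wherever $w_t<0$. So replacing $w$ by $w_t$ in the first factor does not increase the numerator. The new numerator equals
$$\big((\zeta w_t)(x)-(\zeta w_t)(y)\big)^2-w_t(x)w_t(y)\big(\zeta(x)-\zeta(y)\big)^2.$$
Therefore $\zeta w_t$ is bounded in $H^s$, and it converges weakly in $H^s$ to $\zeta\partial_iu$ as $t\to0$.

In particular, $\Delta^su$ is an $L^2_{\rm loc}$ function vanishing on $\Omega$. This gives the first identity. For the second, take $\zeta=1$ near $\operatorname{supp}\varphi$ and pass to the limit in $\int\partial_j(\zeta w_t)\,\varphi\Delta^su=0$. ∎

### 6.2. The extension

Put $a=1-2s\in(-1,0)$ and $X=(x,y)\in\mathbb R^n\times(0,\infty)$. We write $\nabla$ for the gradient in $X$, and $B_r^+$, $S_r^+$ for upper half-balls and half-spheres in $\mathbb R^{n+1}$. Let
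$$U(\cdot,y)=\mathcal P_y*u,\qquad \mathcal P_y(x)=c\,y^{2s}(|x|^2+y^2)^{-(n+2s)/2},\qquad\int\mathcal P_y=1.$$

We use three facts from [CS]:

* $\operatorname{div}(y^a\nabla U)=0$.
* $y^aU_y\to g:=c_s\Delta^su$ as $y\to0$, locally uniformly where $u$ is smooth, with $c_s>0$.
* The weighted Dirichlet energy of the extension of an $H^s$ function is a constant times its squared $\dot H^s$ seminorm.

Set $W=D_xU$, $W_e=e\cdot W$ and $G=y^aU_y$. Then
$$y^a\partial_yW=D_xG,\qquad y^{-a}\partial_yG=-\operatorname{div}_xW.\tag{6.2}$$
Consequently $\operatorname{div}(y^a\nabla W_e)=0$ and $\operatorname{div}(y^{-a}\nabla G)=0$.

Using a cutoff, write $u=u_1+u_2$, with $u_1\in H^{1+s}\cap C_c^{1,\alpha_0}$ and $u_2=0$ on $B_4$. For $|x|<3$, the extension of $u_2$ is $y^{2s}$ times a smooth function of $(x,y^2)$. By the energy identity and (6.2), the map $u_1\mapsto(W,G)$ is continuous from $H^{1+s}$ to $H^1(y^a)\times H^1(y^{-a})$ on bounded sets. So $(W,G)$ lies in this space on $B_3\times(0,2)$. On the same set,
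$$|W(x,y)-Du(x)|+|U_y(x,y)|\le Cy^{\alpha_0}.\tag{6.3}$$
For $u_1$, this follows from the kernel formula, since $\partial_y\mathcal P_y$ annihilates affine functions and $1+\alpha_0<2s$. For $u_2$, the left side is $O(y^{2s-1})$.

### 6.3. A frequency formula for $\nabla U$

Fix $x_0\in\partial\Omega\cap B_1$ and translate it to the origin. For $t\le0$, let $Z(t)$ be the function $\theta\mapsto(\nabla U)(e^t\theta)$, regarded as an element of $L^2(S_1^+,y^a;\mathbb R^{n+1})$. Put $H(t)=\|Z(t)\|^2$. Dots denote derivatives in $t$.

**Lemma 6.2.** *The function $H$ is positive and nondecreasing, $\dot H$ is locally absolutely continuous, and $\ddot H=4\|\dot Z\|^2$. Consequently $\mathcal N=\dot H/(2H)$ satisfies*
$$\dot{\mathcal N}=\frac{2\|\dot Z-\mathcal NZ\|^2}{H}\ge0.\tag{6.4}$$

*Proof.* If $\operatorname{div}(y^b\nabla V)=0$, the Rellich field
$$\mathbf R_b[V]=y^b\big(|\nabla V|^2X-2(X\cdot\nabla V)\nabla V\big)$$
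has divergence $(n-1+b)y^b|\nabla V|^2$. Consider
$$\mathbf F_1=y^aW_e\nabla W_e,\qquad\mathbf F_2=y^{-a}G\nabla G,\qquad\mathbf F_3=\sum_{i=1}^n\mathbf R_a[W_i]+\mathbf R_{-a}[G].$$
We claim that, for every smooth $\phi$ supported in the unit ball of $\mathbb R^{n+1}$,
$$\int_{\{y>0\}}\big(\phi\operatorname{div}\mathbf F_l+\nabla\phi\cdot\mathbf F_l\big)=0,\qquad l=1,2,3.\tag{6.5}$$

First replace $u_1$ by a mollification. Then $W$, $D_xW$, $G$ and $D_xG$ are continuous up to $y=0$. By (6.2), the vertical components of the three fields at $y=0$ are
$$\partial_eu\,\partial_eg,\qquad-g\Delta u,\qquad2(x\cdot Dg)\Delta u-2\sum_{i,j}x_j\,\partial_{ij}u\,\partial_ig.$$
After integrating by parts in $x$, the left sides of (6.5) equal, respectively,
$$\int g\,\partial_e(\phi\,\partial_eu),\qquad\int\phi g\Delta u,\qquad2\int g\Big(\operatorname{div}_x(\phi x)\Delta u-\sum_{i,j}\partial_i(\phi x_j)\partial_{ij}u\Big).$$
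In the last expression, the third derivatives coming from $W$ and from $G$ have cancelled.

Now remove the mollification. The left sides of (6.5) converge, by the continuity noted in §6.2. The three boundary integrals converge to pairings of the form (6.1), which vanish. This proves (6.5).

Put $E_W(r)=\int_{B_r^+}y^a|\nabla W|^2$ and $E_G(r)=\int_{B_r^+}y^{-a}|\nabla G|^2$. Taking radial $\phi$ in (6.5), we find for a.e. $r\in(0,1)$ that
$$E_W=\int_{S_r^+}y^aW\cdot\partial_rW,\qquad E_G=\int_{S_r^+}y^{-a}G\,\partial_rG,$$
$$r(E_W+E_G)'=(n-1+a)E_W+(n-1-a)E_G+2r\int_{S_r^+}\big(y^a|\partial_rW|^2+y^{-a}|\partial_rG|^2\big).$$

Let $r=e^t$. Split $Z=(Z_x,Z_y)$, where $Z_x=W(r\theta)$ and $Z_y=(r\theta_y)^{-a}G(r\theta)$. The weighted $H^1$ bounds show that $Z$ is locally $H^1$ in $t$. The first two identities become
$$r^{1-n-a}E_W=\langle Z_x,\dot Z_x\rangle,\qquad r^{1-n-a}E_G=\langle Z_y,\dot Z_y+aZ_y\rangle.$$
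With $E(t)=r^{1-n-a}(E_W+E_G)$, it follows that
$$\tfrac12\dot H=E-a\|Z_y\|^2\ge E\ge0.\tag{6.6}$$
The third identity becomes
$$\begin{aligned}\dot E&=2\|\dot Z_x\|^2+2\|\dot Z_y+aZ_y\|^2-2a\langle Z_y,\dot Z_y+aZ_y\rangle\\&=2\|\dot Z\|^2+2a\langle Z_y,\dot Z_y\rangle.\end{aligned}$$
Differentiating (6.6) gives $\ddot H=4\|\dot Z\|^2$.

If $H(t)=0$ for some $t$, then by monotonicity $u$ is constant near $x_0$. This contradicts $x_0\in\partial\Omega$. Formula (6.4) now follows by differentiating $\mathcal N$. ∎

### 6.4. The least frequency

We need the inequality
$$\int_{B_1^+}y^a|\nabla V|^2\ge\int_{S_1^+}y^aV^2\qquad\text{for }V\in H^1(B_1^+,y^a)\text{ with }\int_{S_1^+}y^aV=0.\tag{6.7}$$

To prove it, consider polynomials that are even in $y$ and have degree at most $k$. On this space the map $q\mapsto(\Delta+ay^{-1}\partial_y)\big((1-|X|^2)q\big)$ is injective, by integration by parts, and hence bijective. So every even polynomial agrees on the unit sphere with an even polynomial solution of $\operatorname{div}(y^a\nabla Y)=0$.

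A homogeneous even polynomial solution $Y$ of degree $d$ satisfies
$$\int_{B_1^+}y^a\nabla V\cdot\nabla Y=d\int_{S_1^+}y^aVY.$$
By this identity and the Stone–Weierstrass theorem, $L^2(S_1^+,y^a)$ has an orthonormal basis of such polynomials $Y_j$, of degrees $d_j\in\mathbb N_0$. Bessel's inequality gives $\int_{B_1^+} y^a|\nabla V|^2\ge\sum_j d_j\langle V,Y_j\rangle^2$, and (6.7) follows.

**Lemma 6.3.** *If $x_0$ lies on the boundary of a ball contained in $\Omega$, then $\mu:=\lim_{t\to-\infty}\mathcal N(t)\ge s$.*

*Proof.* Since $Du(x_0)=0$, (6.3) gives $H(t)\le Ce^{2\alpha_0t}$. Hence $\mu\ge\alpha_0>0$. Suppose that $\mu<s$.

**Blow-up.** Take $r_k=e^{t_k}\to0$, and put $U^k(X)=U(r_kX)/(r_kH(t_k)^{1/2})$. Superscripts denote the objects associated with $U^k$. By Lemma 6.2 and (6.6),
$$e^{2\mathcal N(0)t}\le H^k(t)\le1\quad(t\le0),\qquad E^k(0)\le\mathcal N(0).$$
So $(W^k,G^k)$ is bounded in $H^1(B_1^+,y^a)\times H^1(B_1^+,y^{-a})$.

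For $|b|<1$, the embedding of $H^1(B_1^+,y^b)$ in $L^2(B_1^+,y^b)$ is compact, and so is the trace map into $L^2_{\rm loc}(B_1)$. Along a subsequence, $(W^k,G^k)$ therefore converges weakly, strongly in the weighted $L^2$ spaces, and with strongly convergent traces. By interior elliptic estimates the convergence is also smooth in the open half-ball. The limit has the form $(W^\infty,G^\infty)=(D_xU^\infty,y^aU^\infty_y)$, where $\operatorname{div}(y^a\nabla U^\infty)=0$. The lower bound on $H^k$ shows that $\nabla U^\infty\not\equiv0$.

By (6.4),
$$\int_{-\infty}^0\|\dot Z^k-\mathcal N(t+t_k)Z^k\|^2\,dt\le\tfrac12\big(\mathcal N(t_k)-\mu\big)\to0.$$
Hence $\nabla U^\infty$ is homogeneous of degree $\mu$. After adding a constant, $U^\infty$ is homogeneous of degree $\ell=1+\mu\in(1,1+s)$.

Since $g=0$ on $\Omega$ and $Du=0$ off $\Omega$, the traces satisfy
$$G^\infty W^\infty=0\ \text{ a.e. in }B_1,\qquad G^\infty=0\ \text{ a.e. in a half-ball of }B_1.\tag{6.8}$$
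The second statement holds because the dilations of the interior ball exhaust a half-space.

**Reduction to two variables.** Pass to the limit in (6.5) with $l=1$ and radial $\phi\ge0$. Lower semicontinuity and homogeneity give
$$\int_{B_1^+}y^a|\nabla W_e^\infty|^2\le\mu\int_{S_1^+}y^a(W_e^\infty)^2.$$
Since $\mu<1$, (6.7) shows that $W_e^\infty=0$ whenever $\int_{S_1^+}y^aW_e^\infty=0$. This is a single linear condition on $e$. After a rotation, $U^\infty$ therefore depends only on $(x_1,y)$.

**The two-variable problem.** Write $(x_1,y)=\rho(\cos\vartheta,\sin\vartheta)$ and $U^\infty=\rho^\ell F(\vartheta)$, with $F\not\equiv0$. Put $\Gamma=\sin^a\vartheta\,F'$. Then
$$-\Gamma'=\ell(\ell+a)\sin^a\vartheta\,F\qquad\text{on }(0,\pi).$$
Both $\sin^a\vartheta$ and $\sin^{-a}\vartheta$ are integrable. So this is a regular Sturm–Liouville equation, and $F$ and $\Gamma$ are continuous on $[0,\pi]$. Moreover,
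$$W_1^\infty=\rho^{\mu}\big(\ell\cos\vartheta\,F-\sin^{1-a}\vartheta\,\Gamma\big),\qquad G^\infty=\rho^{\mu+a}\big(\ell\sin^{1+a}\vartheta\,F+\cos\vartheta\,\Gamma\big).$$
By (6.8), $F\Gamma=0$ at both endpoints, and $\Gamma=0$ at one of them at least. After a reflection, $\Gamma(0)=0$, and either $\Gamma(\pi)=0$ or $F(\pi)=0$.

Direct substitution gives the following eigenfunctions with $\Gamma(0)=0$.

| Condition at $\pi$ | Eigenfunction | Degree $\ell$ | Zeros in $(0,\pi)$ |
|---|---|---|---|
| $\Gamma=0$ | $\cos\vartheta$ | $1$ | $1$ |
| $\Gamma=0$ | $\cos^2\vartheta-\sin^2\vartheta/(1+a)$ | $2$ | $2$ |
| $F=0$ | $(1+\cos\vartheta)^s$ | $s$ | $0$ |
| $F=0$ | $(1+\cos\vartheta)^s(\cos\vartheta-s)$ | $1+s$ | $1$ |

By Sturm's oscillation theorem [Z], the eigenfunction of index $k\ge0$ has exactly $k$ interior zeros. So in each case the two listed eigenvalues are consecutive. The map $\ell\mapsto\ell(\ell+a)$ is increasing on $[s,\infty)$. Hence no $\ell\in(1,1+s)$ gives an eigenvalue, which is a contradiction. ∎

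### 6.5. Conclusion

For $x\in B_{1/2}$, put $d(x)=\min\{1/4,\operatorname{dist}(x,\mathbb R^n\setminus\Omega)\}$. Fix $x\in\Omega\cap B_{1/2}$ and write $d=d(x)$. We claim that
$$\int_{B_d^+(x)}y^a|W|^2\le Cd^{\,n+1+a+2s}.\tag{6.9}$$
If $d=1/4$, this follows from (6.3). Otherwise let $x_0\in\partial\Omega$ be a nearest point to $x$. It lies in $B_1$ and on the boundary of $B_d(x)\subset\Omega$. Lemmas 6.2 and 6.3, applied at $x_0$, give
$$H(t)\le H(0)e^{2st}\le Ce^{2st}.$$
Integrating over $B_{2d}^+(x_0)\supset B_d^+(x)$ proves (6.9).

On $B_d(x)$ we have $\lim_{y\to0}y^a\partial_yW=Dg=0$. So the even reflection of $W$ solves $\operatorname{div}(|y|^a\nabla W)=0$ in the full ball of radius $d$ about $(x,0)$. Apply the local $L^2$–$L^\infty$ estimate of [FKS] to $W$ and to its difference quotients in $x$. With Caccioppoli's inequality and (6.9), this gives
$$\sup_{B_{d/2}(x)}\big(|Du|+d\,|D^2u|\big)\le C\Big(d^{-n-1-a}\int_{B_d^+(x)}y^a|W|^2\Big)^{1/2}\le Cd^s.$$

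Finally, let $x,x'\in B_{1/2}$ with $d(x)\ge d(x')$. If $|x-x'|<d(x)/2$, the Hessian bound gives $|Du(x)-Du(x')|\le C|x-x'|^s$. Otherwise, since $Du=0$ off $\Omega$,
$$|Du(x)|+|Du(x')|\le Cd(x)^s\le C|x-x'|^s.$$
This proves Theorem 2, and with it Theorem 1. ∎

## 7. Sharpness

**Theorem 1.** As observed in [PT], the function $u=|x|^{1+\alpha}$ with $\alpha=(2s-1)/(1+\gamma)$ lies in $L^1_{2s}$ and solves (1.1) with $f$ a positive constant. Its gradient has Hölder exponent exactly $\alpha$.

**Theorem 2.** Choose $\phi\in C_c^\infty((2,3))$ with
$$\int\phi(t)\,t^{-s-1}dt=0,\qquad\int\phi(t)\,t^{-s-2}dt\ne0.$$
Let $u(x)=\phi(-x_1)$ for $x_1\le0$, and
$$u(x)=\frac{\sin\pi s}{\pi}\int\frac{x_1^s\,\phi(t)}{t^s(x_1+t)}\,dt\qquad\text{for }x_1>0.$$
This is the Poisson formula for a half-line, so $u$ is bounded and $s$-harmonic in $\{x_1>0\}$. In $B_1$ we have $u=(x_1)_+^{1+s}b(x_1)$, with $b$ smooth and $b(0)\neq0$. Thus $u\in C^1(B_1)$, and $Du=0$ on $B_1\cap\{x_1\le0\}$. It follows that $u$ solves (1.1) with $f=0$, but it is not in $C^{1,s+\varepsilon}(B_{1/2})$ for any $\varepsilon>0$.

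## References

[APS] P. Andrade, D. dos Prazeres, M. Santos, *Regularity estimates for fully nonlinear integro-differential equations with nonhomogeneous degeneracy*, Nonlinearity 37 (2024).

[APT] D. J. Araújo, D. dos Prazeres, E. Topp, *On fractional quasilinear equations with elliptic degeneracy*, arXiv:2306.15452.

[ART] D. J. Araújo, G. Ricarte, E. Teixeira, *Geometric gradient estimates for solutions to degenerate elliptic equations*, Calc. Var. PDE 53 (2015).

[BCCI] G. Barles, E. Chasseigne, A. Ciomaga, C. Imbert, *Lipschitz regularity of solutions for mixed integro-differential equations*, J. Differential Equations 252 (2012).

[BCF] C. Bjorland, L. Caffarelli, A. Figalli, *Non-local gradient dependent operators*, Adv. Math. 230 (2012).

[CJ] E. Chasseigne, E. R. Jakobsen, *On nonlocal quasilinear equations and their local limits*, J. Differential Equations 262 (2017).

[CS] L. Caffarelli, L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. PDE 32 (2007).

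[CSS] L. Caffarelli, S. Salsa, L. Silvestre, *Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian*, Invent. Math. 171 (2008).

[FKS] E. Fabes, C. Kenig, R. Serapioni, *The local regularity of solutions of degenerate elliptic equations*, Comm. PDE 7 (1982).

[FRZ] Y. Fang, V. D. Rădulescu, C. Zhang, *Regularity for a class of degenerate fully nonlinear nonlocal elliptic equations*, arXiv:2408.15559.

[GJS] D. Giovagnoli, D. Jesus, L. Silvestre, *$C^{1+\alpha}$ regularity for fractional $p$-harmonic functions*, arXiv:2509.26565.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[IS] C. Imbert, L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013).

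[PT] D. dos Prazeres, E. Topp, *Interior regularity results for fractional elliptic equations that degenerate with the gradient*, J. Differential Equations 300 (2021); arXiv:2004.02936.

[Se] J. Serra, *Regularity for fully nonlinear nonlocal parabolic equations with rough kernels*, Calc. Var. PDE 54 (2015).

[Z] A. Zettl, *Sturm–Liouville Theory*, Amer. Math. Soc., 2005.
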